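\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand\kk{\Bbbk}
\newcommand\Z{\mathbb Z}
\newcommand\OO{\mathbb O}
\newcommand\one{\mathbf 1}
\newcommand\fS{\mathfrak S}
\newcommand\cV{\mathcal V}
\newcommand\Heis{\mathcal{H}eis}
\newcommand\rHeis{\mathrm{Heis}}
\newcommand\op{\mathrm{op}}
\DeclareMathOperator\End{End}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\Kar{Kar}
\DeclareMathOperator\Sym{Sym}
\DeclareMathOperator\Res{Res}
\DeclareMathOperator\Ind{Ind}
\DeclareMathOperator\Mat{Mat}
\DeclareMathOperator\Fr{Fr}
\DeclareMathOperator\tr{tr}
\DeclareMathOperator\gr{gr}
\DeclareMathOperator\gsdim{gsdim}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}
\newtheorem{eg}[theo]{Example}
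\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Frobenius Heisenberg categories without symmetry or positivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a basis theorem for the Frobenius Heisenberg category of an arbitrary graded Frobenius superalgebra with even trace, over any commutative ring. We compute the Grothendieck ring of its Karoubi envelope for every such algebra over a field of characteristic zero. In positive characteristic we do the same for a class which includes all purely even algebras over algebraically closed fields. In particular, we obtain a modular form of Khovanov's conjecture.
\end{abstract}

\maketitle

\section{Introduction}

In this article $\kk$ is a commutative ring, assumed to be a field whenever Grothendieck groups are discussed. Let $A$ be a $\Z$-graded Frobenius superalgebra over $\kk$ with even trace and Nakayama automorphism $\psi$, and let $k\in\Z$. The \emph{Frobenius Heisenberg category} $\Heis_k(A)$ was defined by Savage \cite{Sav19}, extending constructions of Khovanov \cite{Kho}, Cautis and Licata \cite{CL}, Rosso and Savage \cite{RS}, and others.

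The two basic structure theorems for this category are due to Brundan, Savage and Webster \cite{BSW}. They found bases for its morphism spaces when $A$ is symmetric and $\kk$ is an integral domain \cite[Th.~7.2, Rem.~10.8]{BSW}. They also identified the Grothendieck ring of its Karoubi envelope with a lattice Heisenberg algebra \cite[Th.~10.5]{BSW}, when $\kk$ is a field of characteristic zero, $A$ is symmetric, and
\begin{equation}\tag{$\dagger$}
\text{$A$ vanishes in negative degrees and $A_0$ is semisimple and purely even.}
\end{equation}
Their Remark 10.7 allows a little more, but still requires irreducible supermodules of type $\mathtt M$, and $A$ either semisimple or nontrivially positively graded. The case $A=\kk$ is Khovanov's conjecture, proved by the same authors in \cite{BSW-K0}. To our knowledge these are the most general results available. They do not give the Grothendieck ring for the ungraded algebra $\kk[y]/(y^2)$, for the Clifford superalgebra, or for $A=\kk$ in positive characteristic.

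Our first main result is a basis theorem with no hypothesis on $A$ or $\kk$ (Theorem~\ref{basis}). When $\psi\ne1$, one must first determine the relations among the bubbles. We assemble the bubbles into a skew Laurent series and show that it normalizes the skew polynomial algebra $B=A[x;\psi]$. The outcome is that $\End(\one)$ is the free supercommutative algebra on the cocenter of $B$. For linear independence we tensor two cyclotomic actions, which is the method of \cite{Web,BSW-K0,BSW}. This method needs cyclotomic quotients with disjoint spectra, and these need not exist if $\psi$ has infinite order. We avoid the difficulty by reducing to finite ground rings.

Our second main result computes the Grothendieck ring (Theorem~\ref{K0}). We define a ring $\rHeis_k(A)$ in terms of the finite-dimensional wreath product algebras of $A$. It is the lattice Heisenberg algebra in the situation of \cite{BSW}. We prove that
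\[
K_0\big(\Kar(\Heis_k(A)_{q,\pi})\big)\cong\rHeis_k(A)
\]
for \emph{every} $A$ when $\kk$ has characteristic zero. In characteristic $p>0$ we prove it under the following hypothesis:
\begin{equation}\tag{$\ddagger$}\label{hyp}
\begin{gathered}
\text{every irreducible $A$-supermodule $L$ has endomorphism superalgebra $\kk$,}\\
\text{and no twist of $L$ by a power of $\psi$ is evenly isomorphic to $\Pi L$.}
\end{gathered}
\end{equation}
The second condition follows from the first if $A$ is symmetric or purely even. So \eqref{hyp} holds for every purely even $A$ over an algebraically closed field, and for $A=\kk$ over any field. As observed in \cite{BSW-HKM}, the usual Heisenberg ring cannot be the answer for $A=\kk$ in characteristic $p$. The answer is its $p$-regular part (Example~\ref{modular}).

Both cases reduce to a statement about projective modules over affine wreath product algebras. In characteristic zero, after removing a nilpotent ideal, it follows from an argument of Quillen, as in \cite{Kho}. In characteristic $p$ that argument fails, because the relevant algebras have infinite global dimension. We pass instead to the degenerate affine Schur algebra, where it does apply. The main point is that the Grothendieck group of the Hecke algebra is a direct summand of that of the Schur algebra (Proposition~\ref{layers}).

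We have not been able to remove \eqref{hyp} in characteristic $p$. Without it we prove only that $\rHeis_k(A)$ is a subring and a direct summand of the Grothendieck ring; see Remark~\ref{open}.

\section{Supercategories and Grothendieck groups}

We use the language of monoidal supercategories from \cite[\S2]{BSW}. Commutators, centers, opposites and tensor products are taken in the super sense. Formulae without explicit signs are written for even elements, and extend by the Koszul sign rule. The letter $R$ denotes a supercommutative $\kk$-superalgebra, and $M_R:=R\otimes M$.

For a graded supercategory $\mathcal C$, let $K(\mathcal C):=K_0(\Kar(\mathcal C_{q,\pi}))$. This is the split Grothendieck group of summands of sums of degree and parity shifts of objects. For a graded superalgebra $T$, the group $K(T)$ is that of finitely generated graded projective right supermodules. It is unchanged on factoring out a nilpotent graded ideal, and it commutes with filtered colimits. A homomorphism $T\to\End_{\mathcal C}(X)$ induces $K(T)\to K(\mathcal C)$, $[P]\mapsto[P\otimes_TX]$.

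A \emph{layering} of $\mathcal C$ consists of objects $X_1,X_2,\dots$ generating $\Kar(\mathcal C_{q,\pi})$, and graded superalgebra homomorphisms $T_i\to\End(X_i)$ which become isomorphisms modulo the morphisms factoring through sums of the $X_j$ with $j<i$. We call the $T_i$ the \emph{layers}. A tensor product of categories with finite layerings is layered by the tensor products of the layers, in lexicographic order. The next lemma is a graded form of \cite[Th.~2.2]{BSW-K0}.

\begin{lem}\label{split}
For any layering, $\bigoplus_iK(T_i)\to K(\mathcal C)$ is an isomorphism.
\end{lem}

\begin{proof}
Let $\mathcal B\subseteq\mathcal A$ be the Karoubian subcategories generated by the shifts of $X_1,\dots,X_{i-1}$ and of $X_1,\dots,X_i$, with even morphisms of degree zero. It suffices to show that $K_0(\mathcal A)=K_0(\mathcal B)\oplus K(T_i)$. The functor $\Phi=-\otimes_{T_i}X_i$ from finitely generated projectives to the additive quotient $\mathcal A/\mathcal B$ is fully faithful. It is an equivalence, as its source is idempotent complete.

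Suppose $f\colon X\to Y$ is invertible in $\mathcal A/\mathcal B$. There are $Z\in\mathcal B$ and $u\colon Z\to Y$ such that $(f,u)\colon X\oplus Z\to Y$ is a split epimorphism. Its kernel $Z'$ vanishes in $\mathcal A/\mathcal B$, so lies in $\mathcal B$. Put $\operatorname{ind}f:=[Z']-[Z]\in K_0(\mathcal B)$. Adding a summand to $Z$ adds the same summand to $Z'$, so this is independent of $(Z,u)$. It is additive under composition. It depends only on the image of $f$ in $\mathcal A/\mathcal B$, since $(f+uv,u)$ and $(f,u)$ differ by an automorphism of the source.

For $X\in\mathcal A$, choose $f\colon X\to\Phi(P)$ invertible in $\mathcal A/\mathcal B$. Two choices differ there by $\Phi(h)$ for an isomorphism $h$, and $\operatorname{ind}\Phi(h)=0$. So $[X]\mapsto(\operatorname{ind}f,[P])$ is well defined, and it is the required inverse.
\end{proof}

We also need the easy half of Quillen's theorem on filtered rings \cite[\S6, Th.~7]{Qui}, with gradings.

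\begin{lem}\label{quillen}
Let $T_{\le0}\subseteq T_{\le1}\subseteq\cdots$ be an exhaustive algebra filtration of $T$ by graded subspaces. Suppose that $\gr T$ is right Noetherian and that its finitely generated graded modules have finite projective dimension. Then $K(T_{\le0})\to K(T)$ is surjective.
\end{lem}

\begin{proof}
Filter a projective $P$ using finitely many homogeneous generators. Then $\gr P$ has a finite resolution by finitely generated graded projectives. These have the form $U_i\otimes_{T_{\le0}}\gr T$ with $U_i$ projective. Lifting the differentials one at a time gives a resolution of $P$ by the modules $U_i\otimes_{T_{\le0}}T$.
\end{proof}

\section{The affine wreath product algebra}

Fix a finite homogeneous basis $\mathbf B$ of $A$. The trace $\tr$ is even, of degree $-\Delta$. The automorphism $\psi$, the dual basis, and the teleporter $\tau$ are defined by
\[
\tr(ab)=(-1)^{\bar a\bar b}\tr(b\psi(a)),\qquad
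\tr(a^\vee b)=\delta_{a,b}\ \ (a,b\in\mathbf B),\qquad
\tau=\sum_{b\in\mathbf B}(-1)^{\bar b}\,b^\vee\otimes b.
\]
Let $B=\bigoplus_{j\ge0}Ax^j$, where $x$ is even of degree $\Delta$ and $ax=x\psi(a)$. Put $B_{<l}=\bigoplus_{j<l}Ax^j$. From now on, the degree of a polynomial means its degree in $x$.

We number tensor factors from right to left, and write $b_i$ for $b\in B$ placed in position $i$. Let $\tau_{ji}$ be $\tau$ with its left factor in position $j$ and its right factor in position $i$. By the definition of dual bases,
\begin{gather}
(\tr(-\,y)\otimes1)\,\tau_{21}=y=(\tr(y\,-)\otimes1)\,\tau_{12}\qquad\text{for even }y\in A_R,\label{dual}\\
a_1\tau_{21}=\tau_{21}a_2,\qquad a_2\tau_{21}=\tau_{21}\psi(a)_1,\qquad x_1\tau_{21}=\tau_{12}x_1.\label{tele}
\end{gather}

Let $\hat B_R\supseteq B_R$ be the algebra of skew Laurent series in $x^{-1}$. An element is \emph{monic of degree $k$} if it is even and lies in $x^k+O(x^{k-1})$. The map
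\[
\Res\colon\hat B_R\to R,\qquad \textstyle\sum_ja_jx^j\mapsto\tr(a_{-1}),
\]
kills all commutators. The pairing $\Res(by)$ identifies $\hat B_R/B_R$ with $\Hom_\kk(B,R)$. Let
\[
\Lambda:=\Sym(B/[B,B])
\]
be the free supercommutative algebra on the cocenter of $B$. Besides the grading inherited from $B$, it has a \emph{weight} grading, in which the class $\dot b$ of $b\in Ax^{j-1}$ has weight $j$.

\begin{lem}\label{normal}
For each $k\in\Z$, the following sets are in bijection, naturally in $R$:
\begin{enumerate}
\item[(a)] monic $\OO\in\hat B_R$ of degree $k$ with $\OO^{-1}B_R\OO\subseteq B_R$;
\item[(b)] pairs of even elements $c\in A_R$ and $z\in1+O(x^{-2})$, where $ac=c\psi(a)$ for all $a\in A$ and $z$ is central in $\hat B_R$;
\item[(c)] superalgebra homomorphisms $\Lambda\to R$.
\end{enumerate}
The pair $(c,z)$ corresponds to $\OO=z(x+c)^{-1}x^{k+1}$ and to $\dot b\mapsto\Res(b(x^{-1}c+z))$.
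\end{lem}

\begin{proof}
For $c$ as in (b), the element $x+c$ normalizes $A_R$, and generates $B_R$ together with $A_R$. So it normalizes $B_R$, and (b) maps to (a).

Conversely, given $\OO$, write $\OO x^{-k}=1-x^{-1}c+\cdots$. Conjugation by this series changes $a\in A$ by an element of $B_R\cap O(x^{-1})=0$. Hence $ac=c\psi(a)$. Then $z:=\OO x^{-k-1}(x+c)$ lies in $1+O(x^{-2})$, and the same argument shows that it commutes with $A$ and with $x$.

Finally, $[B,B]$ is spanned by the $[b,y]$ with $b\in B$ and $y\in A\cup\{x\}$, and $\Res([b,y]z)=\Res(b[y,z])$. Thus the possible $z$ correspond to the even $R$-valued linear forms on the positive degree part of $B/[B,B]$. In the same way, the possible $c$ correspond to those on its degree zero part $A/[A,A]$.
\end{proof}

For even $\hbar\in R$, the \emph{affine wreath product algebra} $H_n=H_n^\hbar$ is generated by $P_n:=(B^{\otimes n})_R$ and $\fS_n$. The relations say that $\fS_n$ permutes the factors of $A^{\otimes n}$, that $s_i$ commutes with $x_j$ for $j\ne i,i+1$, and that
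\begin{equation}\label{slide}
x_{i+1}s_i-s_ix_i=\hbar\tau_{i+1,i},\qquad s_ix_{i+1}-x_is_i=\hbar\tau_{i,i+1}.
\end{equation}
Let $W_n:=A^{\otimes n}\rtimes\fS_n$. Versions of the next three lemmas appear in \cite{Sav20}; see also \cite{MS} for the two basis theorems. We include proofs because we need more general coefficient rings and cyclotomic polynomials.

By \eqref{tele}, there is an $R$-linear map $\partial_i\colon P_n\to P_n$ which kills $A^{\otimes n}$ and the $x_j$ with $j\ne i,i+1$, and satisfies
\[
\partial_i(pp')=\partial_i(p)p'+s_i(p)\partial_i(p'),\qquad\partial_i(x_i)=-\tau_{i+1,i},\qquad\partial_i(x_{i+1})=\tau_{i,i+1}.
\]
It kills $x_ix_{i+1}$, so it preserves $B_{<l}^{\otimes n}$ for every $l$.

\begin{lem}\label{pbw}
Multiplication $P_n\otimes\kk\fS_n\to H_n$ is bijective, and $s_ip=s_i(p)s_i+\hbar\partial_i(p)$ for $p\in P_n$.
\end{lem}

\begin{proof}
Only injectivity is not clear. Let $P_n$ act on $P_n\otimes\kk\fS_n$ by left multiplication, and put $s_i(p\otimes w)=s_i(p)\otimes s_iw+\hbar\partial_i(p)\otimes w$. These operators satisfy the relations between $s_i$ and $P_n$, and the Coxeter relations hold on $1\otimes\kk\fS_n$. By \eqref{slide}, $s_i^2$ commutes with $P_n$, so $s_i^2=1$. Distant $s_i$ commute by a similar argument. If $w$ is either of the operators $s_1s_2s_1$ and $s_2s_1s_2$, then
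\begin{gather*}
wx_1=x_3w-\hbar(\tau_{31}+\tau_{32}s_1s_2),\qquad wx_2=x_2w+\hbar(\tau_{23}s_1s_2-\tau_{21}s_2s_1),\\
wx_3=x_1w+\hbar(\tau_{13}+\tau_{12}s_2s_1).
\end{gather*}
So the kernel of their difference is stable under $P_n$, and the braid relation holds. Thus $H_n$ acts, and evaluation at $1\otimes1$ is left inverse to multiplication.
\end{proof}

\begin{lem}\label{inter}
Let $g\in B_R$ be central and monic of positive degree. Then every $\fS_n$-invariant central element of $P_n$ is central in $H_n$. In particular, $\delta=\prod_{i\ne j}(g_i-g_j)$ is a central non-zero-divisor. In $H_n[\delta^{-1}]$ put
\[
\rho_i=\partial_i(g_i)(g_i-g_{i+1})^{-1},\qquad\phi_i=s_i-\hbar\rho_i.
\]
Then $\phi_ip=s_i(p)\phi_i$ for $p\in P_n$, and $\phi_i^2=1-\hbar^2\rho_i^2$. The $\phi_i$ satisfy the braid relations, and the resulting elements $\phi_w$, $w\in\fS_n$, form a basis over $P_n[\delta^{-1}]$.
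\end{lem}

\begin{proof}
Applying $\partial_i$ to $pg_i=g_ip$ gives $\partial_i(p)(g_i-g_{i+1})=\partial_i(g_i)p-s_i(p)\partial_i(g_i)$. Since $g_i-g_{i+1}$ is monic in $x_i$, this proves the assertions about central elements and the intertwining property. For any choice of reduced words, the $\phi_w$ form a basis by triangularity. An element $h$ with $hg_i=g_{w(i)}h$ for all $i$ must therefore lie in $P_n[\delta^{-1}]\phi_w$. Comparing leading terms gives the braid relations. It also follows that $\phi_i^2\in P_n[\delta^{-1}]$, and we find it by expanding $(\phi_i+\hbar\rho_i)^2=1$.
\end{proof}

\begin{lem}\label{cyc}
Let $f\in B_R$ be monic of degree $l\ge1$. Suppose that $f$ is central, or that $f=x^{l-1}(x+c)$ with $c$ as in Lemma~\ref{normal}. Filter $H_n^f:=H_n/(f_1)$ by polynomial degree. Then $\gr H_n^f=(B/(x^l))_R^{\otimes n}\rtimes\fS_n$.
\end{lem}

\begin{proof}
In both cases $fB_R=B_Rf$, and $s_1$ commutes with $f_1f_2$. For central $f$ the latter is Lemma~\ref{inter}. In the other case, it holds because $s_1$ commutes with $x_1x_2$ and $x_i\mapsto x_i+c_i$ is an automorphism of $H_n$.

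Let $u_i=wf_1w^{-1}$ for any $w$ with $w(1)=i$. These elements generate $(f_1)$ as a left ideal, and $u_i$ has symbol $x_i^l$. These symbols form a regular sequence for right multiplication on $\gr H_n$, so their syzygies are generated by the Koszul relations. The identity $f_2u_1=(s_1f_2s_1)u_2$ and its $\fS_n$-conjugates lift all of the Koszul relations. Hence the symbols generate the associated graded ideal of $(f_1)$.
\end{proof}

\section{The Frobenius Heisenberg category}

We write $E$ and $F$ for the upward and downward strings, and omit $\otimes$ between objects.

\begin{defin}[{\cite[Def.~1.1]{Sav19}}]\label{def}
The strict graded monoidal supercategory $\Heis_k(A)$ is generated by objects $E,F$, tokens $a\in A$ and a dot $x$ in $\End(E)$, and even morphisms of degree zero $s\in\End(E^2)$, $\eta\colon\one\to FE$, $\varepsilon\colon EF\to\one$. The tokens, dots and crossings satisfy the relations of $H_n$ with $R=\kk$ and $\hbar=1$. The morphisms $\eta,\varepsilon$ satisfy the zigzag identities. Thus $h\colon E^{m+i}\to E^{n+j}$ has a mate $h^\flat\colon E^iF^j\to F^mE^n$, and $h\in\End(E^n)$ has a dual $h^*\in\End(F^n)$. Put
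\[
\sigma=s^\flat\colon EF\to FE,\qquad\eta(b)=(1\otimes b)\eta,\qquad\varepsilon(b)=\varepsilon(b\otimes1)\qquad(b\in B).
\]
The remaining \emph{inversion relation} says that
\[
(\sigma,\eta(-))\colon EF\oplus B_{<-k}\to FE\quad(k\le0),\qquad
(\sigma,\varepsilon(-))\colon EF\to FE\oplus B_{<k}^*\quad(k\ge0)
\]
is invertible. Here a free module stands for the corresponding sum of copies of $\one$.
\end{defin}

We use the following facts from \cite[Th.~1.2, Th.~1.3, Lem.~2.1, Cor.~2.2]{Sav19}. That paper takes $A$ nonnegatively graded, which is no restriction since we may forget the grading.
\begin{enumerate}
\item[(S1)] There are a left cup $\eta'\colon\one\to EF$ and cap $\varepsilon'\colon FE\to\one$, and undecorated diagrams are invariant under planar isotopy. Moving a token over a left cup or cap twists it by a power of $\psi$. Moving a dot over one produces error terms in which the dot is replaced by a token and a bubble.
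\item[(S2)] Double crossings can be undone, and braid moves made, modulo diagrams with fewer crossings. Decorated curls are combinations of crossingless diagrams. A bubble on one side of a string is a combination of decorations of the string times bubbles on the other side. If $k\le0$, clockwise bubbles are polynomials in the counterclockwise bubbles $\varepsilon'\eta(b)$.
\item[(S3)] If $k\le0$, then $\varepsilon'\sigma=\delta_{k,0}\varepsilon$, and $\varepsilon'\eta(b)=\Res(bx^k)$ for $b\in B_{<-k}$.
\item[(S4)] If $k\le0$ and $\sigma'\colon FE\to EF$ is the left crossing, then $\sigma\sigma'-1$ is a sum of morphisms $\eta(b)\circ\xi$ with $b\in B_{<-k}$. Also, by the right curl relation,
\[
\sigma(a\otimes(x^r)^*)\eta'\in\eta(ax^{r-k})+\eta(B_{<r-k})\End(\one).
\]
\item[(S5)] Reflecting diagrams in a horizontal axis, with suitable signs, is a monoidal isomorphism $\Omega\colon\Heis_k(A)\to\Heis_{-k}(A)^\op$. It exchanges $E$ with $F$ and $\eta$ with $\varepsilon$, and sends $b\mapsto b^*$, $s\mapsto-s^*$.
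\end{enumerate}

\emph{In view of {\rm(S5)}, we assume from now on that $k\le0$, except in the statements of Theorems~\ref{basis} and~\ref{K0}.} Let $Z=\End(\one)$. By (S3), there is a unique monic $\OO\in\hat B_Z$ of degree $k$ such that
\begin{equation}\label{series}
\lambda(b):=\varepsilon'\eta(b)=\Res(b\OO)\qquad(b\in B).
\end{equation}

\begin{lem}\label{bubbles}
We have $\OO^{-1}B_Z\OO\subseteq B_Z$.
\end{lem}

\begin{proof}
Put $\nu(a)=\psi^k(a)$ for $a\in A$, and $\nu(x)=x+u$, where $u\in A_Z$ is chosen so that
\begin{equation}\label{approx}
y\OO-\OO\nu(y)=O(x^{k-1})
\end{equation}
for $y=x$. Then \eqref{approx} holds for all $y\in A\cup\{x\}$. We claim that
\[
\varepsilon'(y^*\otimes1)=\varepsilon'(1\otimes\nu(y)),
\]
with coefficients in $Z$ acting by postcomposition. The difference of the two sides, composed with $\eta(b)$, is $\Res(b(y\OO-\OO\nu(y)))$. So the claim implies that $y\OO-\OO\nu(y)\in B_Z\cap O(x^{k-1})=0$, as required.

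By \eqref{approx}, the same residue vanishes for $b\in B_{<-k}$. By the inversion relation, it remains to prove the claim after composing with $\sigma$. For $y=a\in A$, both sides become $\delta_{k,0}\varepsilon(a)$. For $y=x$, the relations \eqref{slide} give
\[
(x^*\otimes1)\sigma=(x_1s+\tau_{12})^\flat,\qquad(1\otimes x)\sigma=(sx_1+\tau_{21})^\flat.
\]
Both $\varepsilon'(x_1s)^\flat$ and $\varepsilon'(sx_1)^\flat$ equal $\delta_{k,0}\varepsilon(x)$. So we need $(\lambda\otimes1)(\tau_{12}-\tau_{21})=\delta_{k,0}u$. Let $x^{-1}o$, with $o\in A_Z$, be the term of degree $-1$ in $\OO$. Then $\lambda(a)=\tr(oa)=\tr(a\psi(o))$, so the left side is $o-\psi(o)$ by \eqref{dual}. If $k<0$, then $o\in\{0,1\}$ and this vanishes. If $k=0$, it is the constant term of $x\OO-\OO x$, which is $u$.
\end{proof}

By Lemma~\ref{normal}, the series $\OO$ defines a homomorphism of graded superalgebras
\[
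\beta\colon\Lambda\to\End(\one).
\]
By naturality, its image contains the coefficients of $\OO$, hence all bubbles. For positive central charge we define $\beta$ by applying $\Omega$.

\section{Generalized cyclotomic actions}

In this section we forget the $\Z$-grading. An \emph{action with parameter $\hbar$} on an $R$-linear supercategory consists of endofunctors and transformations as in Definition~\ref{def}, with $H_n^\hbar$ in place of $H_n^1$.

For $f$ as in Lemma~\ref{cyc}, let $\cV(f)$ be the direct sum over $n\ge0$ of the categories of finitely generated free right $H_n^f$-supermodules. Passing to associated graded algebras shows that $H_{n+1}^f$ is free over $H_n^f$, and that
\[
\big(H_n^f\otimes_{H_{n-1}^f}H_n^f\big)\oplus\big(B_{<l}\otimes H_n^f\big)\to H_{n+1}^f,\qquad(h\otimes h',\,b\otimes h'')\mapsto hs_nh'+b_{n+1}h'',
\]
is bijective. The first summand is omitted when $n=0$. So induction and restriction define an action $(E_f,F_f)$ of central charge $-l$ on $\cV(f)$.

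Let $g$ be central and monic of degree $m$. The formulae in (S5) turn the action on $\cV(g)$ into an action $(E_g,F_g)$ of central charge $m$ on $\cV(g)^\op$. Here $E_g$ is restriction and $F_g$ is induction. Let $\cV(f|g)$ be the additive envelope of $\cV(f)\boxtimes_R\cV(g)^\op$. It is a direct sum of components indexed by pairs $(n,n')$. The \emph{vacuum} $v=(R,R)$ lies in the component $(0,0)$. Put
\[
E=E_f\oplus E_g,\qquad F=F_f\oplus F_g,
\]
with tokens, dots, $\eta$ and $\varepsilon$ acting diagonally. The next lemma extends the comultiplication of \cite[\S4]{BSW} to non-symmetric $A$. For the use of intertwiners, compare \cite[\S7.3]{BSW-q}.

\begin{lem}\label{tensor}
Suppose that $g_1-g_2$ acts invertibly on $E_fE_g$. Define $s\in\End(E^2)$ to be the given crossing on $E_fE_f$ and on $E_gE_g$, and to be
\[
\hbar\rho_1+\mathrm{flip}\quad\text{on }E_fE_g,\qquad\hbar\rho_1+(1-\hbar^2\rho_1^2)\circ\mathrm{flip}\quad\text{on }E_gE_f.
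\]
Then the relations of $H_n$ hold on $E^n$.
\end{lem}

\begin{proof}
Each summand of $E^n$ with $r$ factors $E_g$ is canonically $E_f^{n-r}E_g^r$. It carries an action of the localization $H'$ of $H_{n-r}\otimes H_r$ at $\prod_{i\le r<j}(g_i-g_j)$. These summands are indexed by the minimal coset representatives $w$ for $\fS_n/(\fS_{n-r}\times\fS_r)$, and our generators are matrices over $H'$.

The corresponding $\phi_w\in H_n[\delta^{-1}]$ are right linearly independent over $H'$. Lemma~\ref{inter} gives $p\phi_w=\phi_ww^{-1}(p)$, and $s_i\phi_w=\phi_ws_j$ if $s_iw=ws_j$ with $s_j\in\fS_{n-r}\times\fS_r$. Otherwise $s_i\phi_w-\hbar\rho_i\phi_w$ equals $\phi_{s_iw}$ if $s_iw>w$, and $(1-\hbar^2\rho_i^2)\phi_{s_iw}$ if $s_iw<w$. So our matrices are those of left multiplication on $\bigoplus_w\phi_wH'$.
\end{proof}

\begin{theo}\label{action}
Suppose that $\psi^m=1$, where $m\ge2$, and put $l=m-k$. Let $(c,z)$ be as in Lemma~\ref{normal}, with $x^{m-1}z\in B_R$. Over $R'=R(\!(t)\!)$, put
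\[
f=x^{l-1}(x+c),\qquad g=x^mz-t^{-m}.
\]
Then the construction above, with $\hbar=1$, defines an action of $\Heis_k(A)$ on $\cV(f|g)$. The resulting homomorphism $\Lambda\to\End(v)=R'$ corresponds to the pair $(c,\,z-t^{-m}x^{-m})$.
\end{theo}

\begin{proof}
Rescale the dot by $t$. Then our data are obtained by inverting $t$ in data over $R[\![t]\!]$ with parameter $\hbar=t$, for which $f\equiv x^l$ and $g\equiv x^m-1$ modulo $t$. We first work with the latter. Their morphism spaces are free of finite rank, so a morphism is invertible if it is invertible modulo $t$. Modulo $t$, the polynomial $f$ kills $E_f$ and $g$ kills $E_g$. As $g$ is a unit modulo $f$, Lemma~\ref{tensor} applies.

We must check the inversion relation. The components $E_fF_g\to F_gE_f$ and $E_gF_f\to F_fE_g$ of $\sigma$ are flips modulo $t$, hence invertible. The other components are $\sigma_f$, $\sigma_g$, and the two mates of $t\rho_1$, namely $E_fF_f\to F_gE_g$ and $\kappa\colon E_gF_g\to F_fE_f$. We have
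\begin{equation}\label{bezout}
-\partial_1(g_1)=\sum_{i+j=m-1}x_2^i\,\tau_{21}\,x_1^j+(\text{lower total degree})=:\sum_bu_b\otimes b,
\end{equation}
where $b$ runs over a basis of $B_{<m}$. By triangularity, the $u_b$ form another basis. The formula
\begin{equation}\label{kappa}
\kappa=t\sum_b\eta_f(u_bg^{-1})\,\varepsilon_g(b),
\end{equation}
with $g$ inverted modulo $f$, holds modulo $t^2$. It holds exactly at $v$, because $f$ kills $E_fv$ and $g$ kills $E_gF_gv$.

Use the inversion relations of the two factors to identify $F_fE_f=E_fF_f\oplus B_{<l}$ and $E_gF_g=B_{<m}^*\oplus F_gE_g$. What remains of the map to be inverted is
\[
E_fF_f\oplus B_{<m}^*\oplus B_{<l-m}\oplus F_gE_g\longrightarrow E_fF_f\oplus B_{<l}\oplus F_gE_g.
\]
Its second column is divisible by $t$, since $\sigma_g$ vanishes on $B_{<m}^*$. After dividing that column by $t$ and reducing modulo $t$, the matrix is
\[
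\begin{pmatrix}1&0&0&0\\0&\bar\kappa&\iota&0\\0&0&*&1\end{pmatrix}.
\]
Here $\iota$ is the inclusion. By \eqref{kappa}, $\bar\kappa$ is an isomorphism onto $B_{<m}g^{-1}\subseteq B/(f)$. Division by the monic polynomial $g$ gives $B_{<l}=B_{<m}\oplus B_{<l-m}g$, so $(\bar\kappa,\iota)$ is invertible. Thus the inversion relation holds once $t$ is inverted.

Now return to $\hbar=1$, so that the factor $t$ disappears from \eqref{kappa}. The cap $\varepsilon'$ defines a linear form on $\Hom(v,FEv)=B_{R'}/(f)$. By the inversion relation, it is determined by the two conditions in (S3). The form $b\mapsto\Res(bgf^{-1})$ clearly satisfies the second. For $\xi\in\Hom(v,EFv)=B_{<m}^*$, it sends $\sigma\xi$ to
\[
\Res\Big(\sum_bu_b\,\xi(b)f^{-1}\Big)=\delta_{l,m}\,\xi(1)=\delta_{k,0}\,\varepsilon\xi,
\]
by \eqref{bezout} and \eqref{dual}. So it satisfies the first as well. Hence $\OO$ acts on $v$ as
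\[
gf^{-1}=(z-t^{-m}x^{-m})(x+c)^{-1}x^{k+1}.\qedhere
\]
\end{proof}

\section{Basis theorem}

In this section and the next, $H_n$ has $R=\kk$ and $\hbar=1$. Put $T_{n,n'}=H_n\otimes H_{n'}^\op\otimes\Lambda$. There is an algebra homomorphism
\begin{equation}\label{top}
T_{n,n'}\to\End(E^nF^{n'}),\qquad h\otimes h'\otimes\theta\mapsto h\otimes h'^*\otimes\beta(\theta).
\end{equation}
Let $I$ be the ideal spanned by the morphisms factoring through words in $E,F$ of length less than $n+n'$.

\begin{prop}\label{inj}
The map $T_{n,n'}\to\End(E^nF^{n'})/I$ is injective.
\end{prop}

\begin{proof}
Suppose that $\sum_ih_i\otimes\theta_i$ maps into $I$, where the $h_i$ are distinct standard monomials of $H_n\otimes H_{n'}^\op$ and $\theta_1\ne0$. This statement and the structure constants of $A$ involve only finitely many scalars. So we may assume that $\kk$ is a finitely generated ring.

Choose $N$ bounding the weights in all of the $\theta_i$. The quotient $\Lambda/\Lambda_{>N}$ by the elements of larger weight is a finitely generated $\kk$-module. By Krull's intersection theorem, $\theta_1$ remains nonzero in it modulo some power $\mathfrak m^e$ of a maximal ideal of $\kk$. All of our constructions commute with base change, and $\kk/\mathfrak m^e$ is finite. So we may assume that $\kk$ is finite, and then $\psi$ has finite order.

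Let $R=\Lambda/\Lambda_{>N}$, and let $(c,z)$ correspond to the quotient map. Choose $m>N+1$ with $\psi^m=1$, larger than all exponents in the $h_i$, and apply Theorem~\ref{action}. The term $t^{-m}x^{-m}$ only affects generators of weight $m$. So $\beta(\theta_i)$ acts on $v$ as $\theta_i\in R\subseteq R'$.

Consider the functor sending $X$ to the component $(n,n')$ of $Xv$. It kills words of length less than $n+n'$, hence kills $I$. It sends $E^nF^{n'}$ to $E_f^nF_g^{n'}v$, which has endomorphism algebra $H_n^f\otimes_{R'}(H_{n'}^g)^\op$. The algebra $H_n\otimes H_{n'}^\op$ acts through the quotient map, twisted on the second factor by the automorphism reversing the strings and negating the crossings. By Lemma~\ref{cyc}, the images of the $h_i$ are linearly independent over $R'$. So $\theta_1=0$ in $R$, a contradiction.
\end{proof}

Let $X,Y$ be words in $E$ and $F$. For each orientation-compatible matching of their letters, choose a \emph{reduced lift}. This is a diagram $X\to Y$ inducing the matching, with no closed strings or self-intersections, in which any two strings cross at most once. On each string, choose a point for a token and a point for dots. Let $D_\circ(X,Y)$ be the family obtained by placing a token from $\mathbf B$ and any number of dots on each string, in all possible ways. We let $\theta\in\Lambda$ act on morphisms by $-\otimes\beta(\theta)$.

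\begin{theo}\label{basis}
For every commutative ring $\kk$, every graded Frobenius superalgebra $A$ and every $k\in\Z$, the $\Lambda$-module $\Hom_{\Heis_k(A)}(X,Y)$ is free with basis $D_\circ(X,Y)$. In particular, $\End(\one)\cong\Sym(B/[B,B])$.
\end{theo}

\begin{proof}
Assume $k\le0$. For spanning, we use the straightening algorithm of \cite[Th.~7.2]{BSW}, with induction on the number of crossings and then on the number of dots on strings other than floating bubbles. Modulo earlier terms, \eqref{slide} and (S1) allow decorations to be moved anywhere along their strings. Then (S1) and (S2) turn any diagram into a decorated reduced lift with bubbles at the far right. These bubbles lie in the image of $\beta$. The same algorithm shows that any two choices of $D_\circ(X,Y)$ are related by a block triangular matrix over $\Lambda$ with invertible diagonal blocks. So it suffices to prove linear independence for one choice.

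By bending strings to the left, we may take $X=\one$. The case $Y=F^nE^n$ is Proposition~\ref{inj} with $n'=0$. Every other word admitting a matching is obtained from some $F^nE^n$ by replacing subwords $FE$ by $EF$. By induction, it therefore suffices to deduce the result for $UEFV$ from the results for $UFEV$ and $UV$.

Choose the lifts for $UFEV$ and $UEFV$ compatibly, as follows. A string joining the two displayed letters is a small cup, decorated as $\eta(ax^r)$ or $(a\otimes(x^r)^*)\eta'$, and inserted in an element of $D_\circ(\one,UV)$. If the strings ending at these letters are distinct and cross, the diagram is $\sigma$ or $\sigma'$ on top of the chosen diagram for the other word in which they do not cross.

Let $M\subseteq\Hom(\one,UFEV)$ be spanned by the basis elements containing the small cup with fewer than $-k$ dots. Composition with $\sigma$ defines a map $\Hom(\one,UEFV)\to\Hom(\one,UFEV)/M$. By the first part of (S4), it sends the diagrams without the small cup bijectively to the basis elements without the small cup. By the second part, it sends a diagram with $r$ dots on the small cup to the corresponding basis element with $r-k$ dots, plus terms with fewer dots on that cup. So the images of the elements of $D_\circ(\one,UEFV)$ are linearly independent.
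\end{proof}

\begin{cor}\label{heislayers}
The objects $E^nF^{n'}$, ordered by length, form a layering of $\Heis_k(A)$ with layers $T_{n,n'}$.
\end{cor}

\begin{proof}
By the inversion relation, each word is a sum of such objects of no greater length. A reduced lift $E^nF^{n'}\to E^nF^{n'}$ whose matching contains a cup can be chosen in $I$. The others can be chosen in the image of \eqref{top}. Now use Theorem~\ref{basis} and Proposition~\ref{inj}.
\end{proof}

\begin{eg}
If $A$ is symmetric, then $B/[B,B]=(A/[A,A])[x]$, and we recover \cite[Th.~7.2]{BSW}. If $2$ is invertible and $A$ is the Clifford superalgebra on one odd generator $\xi$, then $\Lambda$ is freely generated by $\dot\xi$ and the classes of $x,x^3,x^5,\dots$. The first generator gives the odd bubble, which is set to zero in the isomeric Heisenberg category of \cite{BS}.
\end{eg}

\section{The lattice Heisenberg algebra}

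From now on $\kk$ is a field. Put $l=-k$. View $V:=B_{<l}$ as an $A$-bimodule, and $V_r:=V^{\otimes r}\otimes\kk\fS_r\subseteq B^{\otimes r}\rtimes\fS_r$ as a $W_r$-bimodule. Define
\[
\rHeis_k(A):=\bigoplus_{n,m\ge0}K(W_n\otimes W_m^\op).
\]
For projectives $P$ over $W_n\otimes W_m^\op$ and $P'$ over $W_{n'}\otimes W_{m'}^\op$, put
\begin{equation}\label{product}
[P][P']:=\sum_{r=0}^{\min(m,n')}\Big[\Ind\Big((P\boxtimes P')\otimes_{W_r^\op\otimes W_r}V_r\Big)\Big].
\end{equation}
Here $W_r^\op\subseteq W_m^\op$ and $W_r\subseteq W_{n'}$. The tensor product is projective over $W_n\otimes W_{n'-r}\otimes W_{m-r}^\op\otimes W_{m'}^\op$, and it is induced to $W_{n+n'-r}\otimes W_{m+m'-r}^\op$. Associativity will follow from Theorem~\ref{K0}. Define
\[
\gamma_k\colon\rHeis_k(A)\to K(\Heis_k(A)),\qquad[P]\mapsto[P\otimes_{W_n\otimes W_m^\op}E^nF^m].
\]
For $k>0$, let $\rHeis_k(A)$ be $\rHeis_{-k}(A)$ with $q$ replaced by $q^{-1}$, as in \cite[Cor.~9.3]{BSW}, and define $\gamma_k$ by applying $\Omega$.

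\begin{lem}\label{mackey}
The object $F^mE^n$ has a finite filtration by direct summands, stable under $W_m^\op\otimes W_n$, whose associated graded object is equivariantly isomorphic to
\[
\bigoplus_r\,(W_m^\op\otimes W_n)\otimes_{W_{m-r}^\op\otimes W_r^\op\otimes W_r\otimes W_{n-r}}\big(V_r\otimes E^{n-r}F^{m-r}\big).
\]
\end{lem}

\begin{proof}
Consider the mates $(wb)^\flat\colon E^iF^j\to F^mE^n$, where $m+i=n+j$, $w\in W_{m+i}$, and $b\in V^{\otimes m}$ is placed on the $m$ leftmost inputs. A permutation $w$ determines a partial matching between these inputs and the $n$ leftmost outputs. For each partial matching $\mu$ with $r$ edges, choose $w_\mu\in\fS_{m+n-r}$ inducing it. For each basis monomial $b$ on the $r$ matched inputs, put
\[
\theta_{\mu,b}=(w_\mu b)^\flat\colon E^{n-r}F^{m-r}\to F^mE^n.
\]

\emph{The $\theta_{\mu,b}$ define a direct sum decomposition.} First let $m=1$. Iterating the inversion relation gives the same family, except that $w_jb_n$ is replaced by $b_jw_j$. Here $b\in V$, and $w_j\in\fS_n$ is the cycle taking $n$ to $j$. By \eqref{slide},
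\[
b_jw_j-w_jb_n\in\sum_{e<\deg b}W_nx_n^eH_{n-1}=\sum_{e<\deg b}\sum_iw_i(Ax^e)_nH_{n-1}.
\]
So the two families differ by a unitriangular matrix. For general $m$, write $F^mE^n=F^{m-1}(FE^n)$, apply the case $m=1$, and use induction. The composites have the required form, since the mate of $(1\otimes h^\flat)(h'^\flat\otimes1)$ is $(h\otimes1)(1\otimes h')$.

Let $N_e$ be the sum of the summands with $\deg b\le e$. \emph{Every $(wb)^\flat$ with $\deg b\le e$ factors through $N_e$.} We use induction on $e$, and may take $w$ to be a permutation and $b$ a monomial. If the unmatched inputs carry no dots, then $(wb)^\flat$ is some $\theta_{\mu,b'}$ with $\deg b'=\deg b$, precomposed with caps, tokens and crossings. Otherwise $b=x_ib'$ for an unmatched input $i$, and $wx_i\in x_{w(i)}w+W$, where $W$ is the finite wreath product algebra containing $w$. The dot $x_{w(i)}$ becomes an endomorphism of the source of the mate. So $(wb)^\flat$ factors through $N_{e-1}$.

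The algebra $W_n$ acts on these mates by left multiplication on $w$. The algebra $W_m^\op$ acts by right multiplication on $wb$. The operators $\partial_i$ preserve $V^{\otimes m}$ and lower degree, so Lemma~\ref{pbw} shows that $N_e$ is stable under both.

Finally, for $h\in V_r$ of degree $e$, map $h\otimes E^{n-r}F^{m-r}$ to $N_e/N_{e-1}$ by crossing $E^{n-r}$ over $F^{m-r}$ and then inserting $r$ nested cups carrying $h$. Tokens and permutations slide through crossings, and $\gr H_r=B^{\otimes r}\rtimes\fS_r$. So this map is equivariant for the parabolic subalgebra in the statement. The induced map is an isomorphism, because a partial matching with $r$ edges amounts to two $r$-element subsets and an element of $\fS_r$.
\end{proof}

\begin{cor}\label{mult}
The map $\gamma_k$ is multiplicative. More precisely, \eqref{product} lifts to an isomorphism of objects.
\end{cor}

\begin{proof}
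Apply Lemma~\ref{mackey} to the middle of $E^nF^mE^{n'}F^{m'}$, and tensor with the projective module $P\boxtimes P'$. The resulting filtration still splits, since a summand of a split exact sequence is split.
\end{proof}

\begin{eg}
Suppose that $\kk$ has characteristic zero and that all irreducible $A$-supermodules have endomorphism superalgebra $\kk$. Let $e_1A,\dots,e_NA$ be the indecomposable projectives up to shift. Then $\rHeis_k(A)$ is a tensor product of $2N$ copies of the ring of symmetric functions. It is generated by the classes $h_{n,j}^+$ and $e_{m,i}^-$ cut out of $(e_jE)^n$ and $(e_i^*F)^m$ by the symmetrizer and antisymmetrizer. Formula \eqref{product} reads
\[
e_{m,i}^-\,h_{n,j}^+=\sum_r\gsdim\big({\textstyle\bigwedge^r}(e_jVe_i)\big)\,h_{n-r,j}^+\,e_{m-r,i}^-,
\qquad e_jVe_i=\bigoplus_{s<l}e_jA\psi^{-s}(e_i)x^s.
\]
For symmetric $A$ with $\Delta=2d$, this is the presentation of the lattice Heisenberg algebra in \cite[Lem.~9.2]{BSW}, after rescaling $e_{m,i}^-$ by $q^{-mld}$. The rescaling reflects the different degrees of the cups and caps there.
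\end{eg}

\begin{eg}\label{modular}
Let $A=\kk$ have characteristic $p$, and ignore gradings. Lifting projectives to characteristic zero identifies $\bigoplus_nK_0(\kk\fS_n)$ with $\Sym^{(p)}$, the ring of integral symmetric functions which are rational polynomials in the power sums of degree prime to $p$. Lifting is compatible with \eqref{product}. So $\rHeis_k(\kk)$ is the subring $\Sym^{(p)}\otimes\Sym^{(p)}$ of the Heisenberg ring of \cite{BSW-K0}.
\end{eg}

\section{The degenerate affine Schur algebra}

In this section $\kk$ has characteristic $p>0$ and $A=\kk$. Thus $H_n=H_n^\hbar$ is the degenerate affine Hecke algebra with parameter $\hbar\in\kk$. If $\hbar=0$, we allow the dots to have any $\Z$-degree. Let $U=\kk^n$, and put
\[
S:=\End_{H_n}\big(U^{\otimes n}\otimes_{\kk\fS_n}H_n\big).
\]
This is the degenerate affine Schur algebra; see \cite{SW,BI}. We view it as a category whose objects are the weight spaces $M_\lambda=\kk\otimes_{\kk\fS_\lambda}H_n$, with identities $1_\lambda$. It is filtered by polynomial degree. The subalgebra $S_{\le0}$ is the classical Schur algebra, which has finite global dimension \cite{Don}.

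If $\hbar=0$, then $S=\Gamma^n(D):=(D^{\otimes n})^{\fS_n}$, where $D=\Mat_n(\kk[x])$. This algebra has a basis of orbit sums $\prod(e_{ij}x^a)^{(\nu_{ija})}$, indexed by multiplicities $\nu=(\nu_{ija})$ with sum $n$. The orbit sum indexed by $\nu$ factors as
\begin{equation}\label{factor}
M_\lambda\to M_\nu\to M_\nu\to M_{\lambda'},
\end{equation}
where the outer maps lie in $S_{\le0}$ and the middle one is multiplication by an $\fS_\nu$-invariant monomial. Such a monomial commutes with $\fS_\nu$ for every $\hbar$. So \eqref{factor} lifts, and $\gr S=\Gamma^n(D)$ in general. This algebra is finite over $\kk[x_1,\dots,x_n]^{\fS_n}$, hence Noetherian.

\begin{lem}\label{finite}
The left or right $\Gamma^n(D)$-module $S_{\le0}=\Gamma^n(D/xD)$ has finite projective dimension.
\end{lem}

\begin{proof}
Let $D_\bullet$ be the simplicial $D$-module with normalized complex $D\xrightarrow{x}D$ in degrees $1,0$. Over $\kk$ it is homotopy equivalent to the constant object $D/xD$. So $\Gamma^n(D_\bullet)$ resolves $\Gamma^n(D/xD)$. Each $D_i$ is free, so $\Gamma^n(D_i)$ is a sum of modules $1_\lambda\Gamma^n(D)$ and is projective. As $\Gamma^n$ is a functor of degree $n$, the normalized complex vanishes above degree $n$ \cite[4.23]{DP}. The other side is symmetric.
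\end{proof}

Let $\mu$ be a partition of $j\le n$. Put $\chi_i(u)=\prod(1-ux_a)$, with $a$ running over the $i$-th block of $\mu$. Let $z_{i,t}\in\kk[x_1,\dots,x_j]^{\fS_\mu}$ be the coefficient of $u^t$ in $\chi_i/\chi_{i+1}$, for $1\le t\le\mu_i-\mu_{i+1}$. There are $\mu_1$ of these elements. The next lemma is a form of Garland's identity \cite{Gar}; compare the affine cell structure in \cite{DY}.

\begin{lem}\label{garland}
Modulo the morphisms factoring through partitions lexicographically larger than $\mu$, the algebra $1_\mu\Gamma^j(D)1_\mu$ is generated by the $z_{i,t}$.
\end{lem}

\begin{proof}
Extend scalars, and suppose that $g\in D[\![u]\!]$ has a Gauss decomposition $g_-g_0g_+$, with $g_0$ diagonal and $g_+$ upper unitriangular. Since $g_+$ raises weights,
\[
1_\mu\,g^{\otimes j}\,1_\mu\equiv g_0^{\otimes j}\,1_\mu .
\]
Take $g=1+uy$, where $y\in D$ has indeterminate coefficients. The coefficients of the elements $g^{\otimes j}$ span $\Gamma^j(D)$. So the quotient is spanned by $\kk[x_1,\dots,x_j]^{\fS_\mu}$, which is generated by the coefficients of the $\chi_i/\chi_{i+1}$.

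Next take $g=(1-uxe_{i,i+1})(1+e_{i+1,i})$. The nontrivial entries of $g_0$ are $1-ux$ and $(1-ux)^{-1}$, so $1_\mu g^{\otimes j}1_\mu\equiv\chi_i/\chi_{i+1}$. The coefficient of $u^t$ on the left factors through the weight $(\dots,\mu_i-t,\mu_{i+1}+t,\dots)$. If $t>\mu_i-\mu_{i+1}$, this weight either has a negative entry or rearranges to a larger partition. So these coefficients vanish in the quotient.
\end{proof}

For a partition $\mu$ with $n_0:=n-p|\mu|\ge0$, put $X_\mu=M_{(1^{n_0},p\mu)}$. Order these objects by increasing $|\mu|$, and then by decreasing lexicographic order. The first is $X_\varnothing=H_n$. The modules used in the following proof are modeled on Steinberg's tensor product theorem.

\begin{prop}\label{layers}
The $X_\mu$ form a layering of $S$ with layers $H_{n_0}\otimes C_\mu$, where $C_\mu$ is a polynomial algebra in $\mu_1$ variables. They also form a layering of $S_{\le0}$ with layers $\kk\fS_{n_0}$.
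\end{prop}

\begin{proof}
For a composition $\nu$, put $h(\nu)=\sum_i\lfloor\nu_i/p\rfloor$. Replacing a part $pa+b$, $0\le b<p$, by $(pa,1^b)$ gives a Young subgroup of index prime to $p$. So $M_\nu$ is a summand of some $X_\mu$ with $|\mu|=h(\nu)$, already over $S_{\le0}$. In particular, the $X_\mu$ generate.

Fix $\mu$, let $j=|\mu|$, and let $I\subseteq\End(X_\mu)$ be the ideal of morphisms factoring through earlier objects. Consider the Frobenius map $\Fr\colon\Gamma^{pj}(D)\to\Gamma^j(D)$. It divides all multiplicities in an orbit sum by $p$, and kills the orbit sum if this is impossible. It is a surjective algebra homomorphism, because it sends $g^{\otimes pj}$ to $(g^{[p]})^{\otimes j}$, where $g^{[p]}$ is obtained by raising the coefficients of $g$ to the $p$-th power. Choose homogeneous $\fS_{p\mu}$-invariant polynomials $\tilde z_{i,t}$ with $\Fr(\tilde z_{i,t})=z_{i,t}$. Let $C_\mu$ be the polynomial algebra on corresponding variables. For every $\hbar$, left multiplication defines a filtered algebra homomorphism
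\begin{equation}\label{lift}
H_{n_0}\otimes C_\mu\to\End(X_\mu).
\end{equation}

\emph{Surjectivity modulo $I$.} Factorizations lift from $\gr S$ to $S$, so we may assume $\hbar=0$. The multiplicities $\nu$ of an orbit sum in $\End(X_\mu)$ refine $(1^{n_0},p\mu)$ at both ends, so $h(\nu)\le j$. If $h(\nu)<j$, the orbit sum lies in $I$ by \eqref{factor}. If $h(\nu)=j$, every multiplicity meeting a part of $p\mu$ is divisible by $p$. The orbit sum then lies in $H_{n_0}\otimes\End(M_{p\mu})$. The kernel of $\Fr$ on $\End(M_{p\mu})$ is spanned by orbit sums with $h(\nu)<j$, so it maps into $I$. Morphisms through $1_\kappa$ lift under $\Fr$ to morphisms through $1_{p\kappa}$. Now apply Lemma~\ref{garland}.

\emph{Injectivity modulo $I$.} Let $\mu'$ be the transpose partition, and put $\nu=(1^{n_0},p\mu')$. Introduce a variable for each part of $\nu$: variables $b_1,\dots,b_{n_0}$ for the first parts, and $a_1,\dots,a_{\mu_1}$ for the others. By Lemma~\ref{cyc} with $l=1$, the parabolic subalgebra $H_\nu$ has a homomorphism to $\kk\fS_\nu[a,b]$ which fixes $\fS_\nu$ and sends the first dot of each block to its variable. Since $H_n=\kk\fS_n\otimes_{\kk\fS_\nu}H_\nu$, applying $-\otimes_{H_\nu}\kk\fS_\nu[a,b]$ gives a filtered homomorphism
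\[
S\to\End_{\fS_\nu}(U^{\otimes n})[a,b]=\Big(\bigotimes_t\Gamma^{\nu_t}(\Mat_n(\kk))\Big)[a,b].
\]
Its associated graded map is the same homomorphism for $\hbar=0$. Through it, $S$ acts on
\[
Y=U^{\otimes n_0}\otimes\bigotimes_t\big({\textstyle\bigwedge^{\mu'_t}}U\big)^{(1)}\otimes\kk[a,b],
\]
where $(1)$ denotes the Frobenius twist.

The weights of $Y$ have the form $\alpha+p\kappa$, where $|\alpha|=n_0$ and $\kappa$ rearranges to a partition of $j$ dominated by $\mu$. So $Y$ vanishes on the earlier objects, and $I$ acts as zero. The value of $Y$ on $X_\mu$ is $\kk\fS_{n_0}\otimes\kk[a,b]$. For $\hbar=0$, the algebra $H_{n_0}$ acts on $\kk\fS_{n_0}\otimes\kk[b]$ by its regular representation, and $\tilde z_{i,t}$ acts as the coefficient of $u^t$ in
\[
\prod_{\mu_{i+1}<s\le\mu_i}(1-ua_s^p).
\]
These coefficients are algebraically independent. So $H_{n_0}\otimes C_\mu$ acts faithfully for $\hbar=0$. Taking symbols, it does so for all $\hbar$.

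The assertion about $S_{\le0}$ is the degree zero part of the case $\hbar=0$.
\end{proof}

\begin{theo}\label{hecke}
Let $T=H_{n_1}^{\hbar_1}\otimes\dots\otimes H_{n_r}^{\hbar_r}\otimes C$, where $C$ is a graded polynomial algebra. Then $K(\kk\fS_{n_1}\otimes\dots\otimes\kk\fS_{n_r})\to K(T)$ is surjective.
\end{theo}

\begin{proof}
We may assume that $C$ is finitely generated, and we put its generators in filtration degree one. Let $\mathbf S$ be the tensor product of $C$ and the $r$ Schur algebras. Then $\gr\mathbf S$ is Noetherian. Its degree zero part $\mathbf S_{\le0}$ is finite dimensional, has finite global dimension, and has finite projective dimension over $\gr\mathbf S$ by Lemma~\ref{finite}. So minimal graded resolutions over $\gr\mathbf S$ are finite. By Lemma~\ref{quillen}, the map $K(\mathbf S_{\le0})\to K(\mathbf S)$ is surjective.

By Proposition~\ref{layers} and Lemma~\ref{split}, this map is the direct sum of the corresponding maps for the layers. So each of these is surjective. The first layer of $\mathbf S$ is $T$.
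\end{proof}

\section{Grothendieck ring}

\begin{theo}\label{K0}
Let $A$ be a graded Frobenius superalgebra over a field $\kk$, and let $k\in\Z$. Then
\[
\gamma_k\colon\rHeis_k(A)\to K_0\big(\Kar(\Heis_k(A)_{q,\pi})\big)
\]
is an injective homomorphism of $\Z[q^{\pm1},\pi]/(\pi^2-1)$-algebras, and its image is a direct summand as a module. It is an isomorphism if $\kk$ has characteristic zero, or if $A$ satisfies \eqref{hyp}.
\end{theo}

\begin{proof}
Assume $k\le0$. The map is multiplicative by Corollary~\ref{mult}. By Corollary~\ref{heislayers} and Lemma~\ref{split}, it is the direct sum of the maps
\begin{equation}\label{last}
K(W_n\otimes W_m^\op)\to K(T_{n,m}),\qquad T_{n,m}=H_n\otimes H_m^\op\otimes\Lambda.
\end{equation}
Lemma~\ref{cyc} with $f=x$ gives a graded retraction $H_n\to W_n$, and $\Lambda$ is augmented. So \eqref{last} is split injective.

For surjectivity, we may replace $\Lambda$ by a subalgebra on finitely many of its free generators. Unless the characteristic is two, the odd generators generate a nilpotent ideal, which we factor out. So we may take $\Lambda$ to be a polynomial algebra.

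Let $J$ be the graded radical of $A$, and put $\bar A=A/J$. As $\psi(J)=J$, the ideal of $A^{\otimes n}$ generated by the copies of $J$ is normalized by all dots and crossings. It therefore generates a nilpotent ideal of $H_n$. The quotient $\bar H_n$ is defined by the relations \eqref{slide} with $\tau$ replaced by its image $\bar\tau\in\bar A\otimes\bar A$. By Lemma~\ref{pbw}, $\gr\bar H_n=\bar B^{\otimes n}\rtimes\fS_n$, where $\bar B=\bar A[x;\psi]$. We may replace $T_{n,m}$ by $\bar T=\bar H_n\otimes\bar H_m^\op\otimes\Lambda$, and likewise for the finite wreath product algebras.

Suppose that $\kk$ has characteristic zero. Then $\bar A^{\otimes n}\otimes(\bar A^\op)^{\otimes m}$ is semisimple. The algebra $\gr\bar T$ is obtained from it by finitely many skew polynomial extensions, followed by a skew group algebra of a finite group. So it is Noetherian of finite global dimension, and Lemma~\ref{quillen} applies.

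Suppose now that $\kk$ has characteristic $p$ and that \eqref{hyp} holds. Then $\bar A$ is a product of matrix superalgebras $\bar A_i$, which are permuted by $\psi$. Applying \eqref{tele} to central idempotents shows that $\bar\tau$ lies in the sum of the $\bar A_i\otimes\bar A_i$ over the fixed points $i$.

Choose a primitive homogeneous idempotent $e_i\in\bar A_i$ for each $i$, and let $e=\sum_ie_i$. Then $e\bar Be$ is the path algebra of a disjoint union of oriented cycles, one for each $\psi$-orbit. We have $e_i\bar Be_i=\kk[y]$, and $y$ is even by \eqref{hyp}. Cutting by tensor products of these idempotents shows that $\bar H_n$ is graded Morita equivalent to a direct sum of tensor products, with one factor for each cycle. A fixed point contributes a degenerate affine Hecke algebra, since $y_2s-sy_1$ is a scalar.

A longer cycle, with path algebra $Q$, contributes $Q^{\otimes r}\rtimes\fS_r$ for some $r$. Let $e_1$ be one of its vertices, and let $Q'\subseteq Q$ be spanned by the paths avoiding $e_1$. Consider the idempotents $e_1^{\otimes a}\otimes(1-e_1)^{\otimes(r-a)}$ in order of decreasing $a$. The endomorphisms of the $a$-th which factor through earlier ones are spanned by the monomials in which some path starts away from $e_1$ and meets $e_1$. So these idempotents form a layering, with layers
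\[
\big(\kk[y]^{\otimes a}\rtimes\fS_a\big)\otimes\big(Q'^{\otimes(r-a)}\rtimes\fS_{r-a}\big).
\]
The first factor is a degenerate affine Hecke algebra with $\hbar=0$. The second is finite dimensional. Modulo its radical it is a product of matrix algebras, and is a quotient of the wreath product of the span of the vertices.

The same analysis applies to $\bar H_m^\op$. By Lemma~\ref{split}, $K(\bar T)$ is thus a direct sum of groups $K(T)$ with $T$ as in Theorem~\ref{hecke}. By that theorem, each is generated by classes of idempotents in the finite wreath product algebras. So \eqref{last} is surjective.
\end{proof}

\begin{rem}\label{open}
We do not know whether $\gamma_k$ is surjective in characteristic $p$ when \eqref{hyp} fails. By the proof above, this is equivalent to the surjectivity of all of the maps \eqref{last}. The basic open case is the Clifford superalgebra, for which $H_n$ is the degenerate affine Sergeev algebra. Our argument does not apply to it, because Schur superalgebras of type $\mathtt Q$ need not have finite global dimension.
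\end{rem}

\end{document}
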